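# Gravitational Wave Extraction inside a Collapsing Star: A Strong-Field Quadrupole Formula and a Drift-Free World-Tube Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational waves (GWs) from core collapse are computed either with the quadrupole formula (QF), which assumes weak gravity and slow motion, or with curvature-based methods, which assume vacuum outside the extraction surface. We remove these assumptions for even-parity waves, working to first order in the departure from spherical symmetry. The spherical background may be time dependent and strongly self-gravitating, and no matter model is assumed. We obtain (i) a single gauge-invariant wave equation that determines the metric perturbation from suitable matter variables, (ii) an exact generalization of the QF that gives the strain at future null infinity as a weighted integral over the star, and (iii) an exact extraction formula for a world-tube inside the star. For an envelope obeying the dominant energy condition, we evaluate the last formula by an explicit series and prove that bounded errors in its input give strain errors bounded uniformly in time. No high-pass filter is needed. For a $1.46\,M_\odot$ core and a world-tube at about $1500$ km, the series converges geometrically with a ratio below $0.1$. All results are analytical.

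## I. Introduction

The collapse and bounce of a rotating stellar core emit GWs with wavelengths of hundreds to thousands of kilometers. The core is compact enough for relativistic corrections to the emission to matter, and the waves leave it through an infalling envelope that can fill the computational domain. A simulation therefore offers neither a weak-field source nor a vacuum wave zone.

Shibata & Sekiguchi [1] and Baiotti et al. [2] found that the QF reproduces the phase of neutron star oscillations but misses their amplitude by a margin that depends on the variant used. Reisswig, Ott, Sperhake & Schnetter [3] made the comparison for core collapse. They used the Newman-Penrose (NP) scalar $\Psi_4$, the Regge-Wheeler-Zerilli-Moncrief (RWZM) formalism, and Cauchy-characteristic extraction (CCE). Their QF peak amplitudes fell 5–11% below those of CCE. They also identified two limitations of the benchmark. CCE ignored the matter at and beyond its world-tube, and all curvature-based waveforms drifted, so that frequencies below 100–400 Hz had to be suppressed by fixed-frequency integration [4].

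According to a 2026 review [5], direct extraction from supernova simulations remains generally impractical, and corrected forms of the QF are used instead. The available corrections and strong-field extensions rest on post-Newtonian or slow-motion approximations [6–8]. Abrahams & Evans [9], Benedict, Field & Lau [10], and Fontbuté, Bernuzzi and collaborators [11] developed perturbative methods that carry finite-radius data to infinity, all through vacuum. Bishop et al. [12] treated the passage of waves through a low-density dust shell.

A general treatment calls for perturbation theory on a dynamical spherical background with matter. Gerlach & Sengupta [13] formulated it and reduced the odd-parity sector to one wave equation. In the even-parity sector, which carries the bounce signal, Gundlach & Martín-García [14] and Chaverra, Ortiz & Sarbach [15] obtained coupled systems. Brizuela [16] generalized Zerilli's variable to a scalar-field background. Pereñiguez [17] recently gave curvature equations for general matter and reduced them to master equations on Schwarzschild.

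Here we show that the even-parity metric is governed by one scalar on any spherical background, provided the radial energy density and flux are specified through the Kodama current. Green's identity then gives the strain without an expansion in compactness or velocity. The world-tube version addresses both limitations found in [3]: it includes the exterior matter, and it provably cannot drift. It requires only the exterior of the tube to be nearly spherical. Throughout, "exact" means exact in linear perturbation theory.

Section II sets up the field equations. Section III derives the master equation and the extraction formulas. Section IV recovers the standard QF and proves the error bound, and Sec. V summarizes.

## II. Methods

We set $c=G=1$. Indices $a,b$ refer to the time-radius plane, which has derivative $\nabla_a$, wave operator $\Box$, and area element $dA$. Indices $A,B$ refer to the unit sphere.

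### A. Spherical Background

The background is
$$ds^2=g_{ab}dx^adx^b+r^2\Omega_{AB}d\theta^Ad\theta^B ,$$
with stress-energy components $T_{ab}$ and $T_{AB}=pr^2\Omega_{AB}$. We write $T=g^{ab}T_{ab}$ and $r_a=\nabla_ar$. The Misner-Sharp mass $m$ is defined by $f\equiv r^ar_a=1-2m/r$, and we assume $m\ge0$.

The $ab$ block of the Einstein tensor is
$$\mathcal G_{ab}=-\frac2r\nabla_ar_b+g_{ab}\left(\frac2r\Box r-\frac{2m}{r^3}\right).$$
Let $\mathcal G=g^{ab}\mathcal G_{ab}$. Every pair $(g_{ab},r)$ satisfies the identities
$$\nabla_am=\frac{r^2}{2}(\mathcal G_{ab}-g_{ab}\mathcal G)r^b,\qquad \Box r=\frac{2m}{r^2}+\frac r2\mathcal G . \tag{1}$$
The field equations $\mathcal G_{ab}=8\pi T_{ab}$ give
$$\nabla_am=4\pi J_a,\qquad J_a\equiv r^2(T_{ab}-g_{ab}T)r^b, \tag{2}$$
$$\nabla_ar_b=\left(\frac m{r^2}+4\pi rT\right)g_{ab}-4\pi rT_{ab}. \tag{3}$$
The one-form $J_a$ is dual to Kodama's energy current [18], up to a factor $r^2$.

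### B. Perturbations and Field Equations

We fix one harmonic $Y$ with $\ell\ge2$. Its gradient is $Y_A$ and its trace-free Hessian is $Y_{AB}$. We abbreviate
$$L=\ell(\ell+1),\quad n=L-2,\quad \Lambda=n+\frac{6m}r,\quad b=\frac{6m}{r^2\Lambda},\quad V=\frac{Ln}{r^2\Lambda}.$$

Suppose a metric perturbation contains $h_aY_A$ and $r^2HY_{AB}$. Subtracting the Lie derivative of the background along
$$\xi_a=\left(h_a-\tfrac12r^2\nabla_aH\right)Y,\qquad \xi_A=\tfrac12r^2HY_A$$
brings it to Regge-Wheeler gauge. This vector is unique, so all perturbations expressed in that gauge are gauge invariant [13]. There,
$$\delta g_{ab}=k_{ab}Y,\qquad \delta g_{aA}=0,\qquad \delta g_{AB}=r^2K\,\Omega_{AB}Y,$$
$$\delta T_{aA}=j_aY_A,\qquad \delta(T^A{}_B)=\delta p\,Y\delta^A_B+\sigma r^{-2}Y^A{}_B .$$

At each fixed angle, the perturbed spacetime defines a two-metric $g_{ab}+k_{ab}Y$ and a radius $r(1+KY/2)$. We evaluate $m$, $\mathcal G_{ab}$, $T$, and $J_a$ with these and the perturbed $T_{ab}$. Their first-order changes are denoted by $\delta m\,Y$, $\delta J_a\,Y$, and so on.

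With $k=k^a{}_a$, the linearized Einstein equations [13, 15] include
$$\delta\mathcal G_{ab}+\frac{L}{2r^2}\left[k_{ab}-g_{ab}(k+K)\right]=8\pi\,\delta T_{ab}, \tag{4}$$
$$\nabla^bk_{ab}-\nabla_ak+\frac{r_a}{r}k-\nabla_aK=16\pi j_a, \tag{5}$$
$$k=-16\pi\sigma . \tag{6}$$
In Eq. (4), all terms without angular derivatives have been collected in $\delta\mathcal G_{ab}$. The conservation law $\nabla_\mu T^\mu{}_A=0$ reads
$$k^{ab}T_{ab}=\frac2{r^2}\nabla^a(r^2j_a)+2\delta p-\frac{n\sigma}{r^2}+pk . \tag{7}$$

Our metric variables are
$$\mu=4\delta m+LrK,\qquad Z_a=k_{ab}r^b-r\nabla_aK .$$
Varying $m=r(1-f)/2$ and using $\delta f=fK-r^aZ_a$ gives
$$\mu=r\left(\Lambda K+2r^aZ_a\right). \tag{8}$$
In vacuum, $Z_a$ is the one-form used by Sarbach & Tiglio [19], and $2\mu/(L\Lambda)$ is the Zerilli-Moncrief function in the normalization of Martel & Poisson [20].

### C. Initial Conditions and the Wave Zone

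All fields are smooth. We consider outgoing null cones with retarded times $u\le u_1$ that reach future null infinity $\mathcal J^+$. The stress-energy tensor and its perturbation vanish for $r\ge r_s$, where the background is Schwarzschild with mass $M$. For $u\le u_0$, before collapse, the background and the perturbation are static, and $\mu=O(r^{-\ell})$ at infinity.

In the vacuum region, $\psi=\mu/\Lambda$ obeys Zerilli's equation
$$4\,\partial_u\partial_v\psi=-U_Z\psi,\qquad U_Z=O(r^{-2}), \tag{9}$$
where $v$ is advanced time. Since $U_Z$ is integrable in $v$, Picard iteration converges uniformly on $u_0\le u\le u_1$. Hence $\mu$ is bounded, and $\mu\to\mu_\infty(u)$ and $\partial_u\mu\to\mu_\infty'(u)$ as $v\to\infty$, with $\mu_\infty(u_0)=0$. The contribution of the mode to the strain at distance $D$ is [20]
$$D\,(h_+-ih_\times)=\frac{\mu_\infty(u)}{\sqrt{Ln}}\;{}_{-2}Y . \tag{10}$$

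## III. Gravitational Wave Extraction

### A. The Regge-Wheeler-Zerilli-Moncrief Formalism in Matter

We define the effective density perturbation
$$\varepsilon=\delta p-\delta T+\sigma\left[\frac{n+12m/r}{2r^2}+8\pi(T-p)\right].$$

**Result 1.** *On every spherical background with $m\ge0$,*
$$\nabla_a\mu+LZ_a=16\pi\,\delta J_a, \tag{11}$$
$$\nabla^aZ_a+2b\,r^aZ_a+\frac{V}{L}\mu=8\pi r\left(\varepsilon+\nabla^aj_a\right). \tag{12}$$
*Consequently,*
$$\Box\mu+2b\,r^a\nabla_a\mu-V\mu=16\pi(\nabla^a+2b\,r^a)\delta J_a-8\pi Lr\left(\varepsilon+\nabla^aj_a\right). \tag{13}$$
*Wherever $f\neq0$, the whole metric perturbation follows from $\mu$ and the matter variables without integration.*

To derive Eq. (11), we apply the first identity (1) at each angle and insert Eq. (4). This gives
$$\nabla_a\delta m=4\pi\,\delta J_a-\frac L4\left(k_{ab}r^b+Kr_a\right).$$
Multiplying by four and adding $L\nabla_a(rK)$ yields Eq. (11).

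Equation (12) requires three relations. Equation (5) gives
$$\nabla^aZ_a=-r\Box K+r^a\nabla_ak-\frac{fk}r+k^{ab}\nabla_ar_b+16\pi r^aj_a .$$
Direct variation of the wave operator gives $\delta(\Box r)=\Box(rK/2)-\nabla_a(k^{ab}r_b)+\tfrac12r^a\nabla_ak$, that is,
$$2\delta(\Box r)=-2\nabla^aZ_a-r\Box K+r^a\nabla_ak+K\Box r .$$
The second identity (1), together with the trace of Eq. (4), gives
$$2\delta(\Box r)=\frac{\mu-4mK}{r^2}+4\pi rTK+8\pi r\,\delta T+\frac{Lk}{2r}.$$
We eliminate $\Box K$ and $\delta(\Box r)$ and use Eq. (3) to find
$$\nabla^aZ_a=\frac{6mK-\mu}{r^2}-\frac{\Lambda k}{2r}-8\pi r\,\delta T-16\pi r^aj_a+4\pi r\left(k^{ab}T_{ab}-kT\right).$$

The term $k^{ab}T_{ab}$ is absent in vacuum and would prevent this equation from closing. Equation (7) expresses it through matter variables, and Eq. (6) does the same for $k$. Finally, Eq. (8) gives
$$\frac{6mK-\mu}{r^2}=-\frac VL\mu-2b\,r^aZ_a .$$
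These substitutions produce Eq. (12). Eliminating $Z_a$ then gives Eq. (13).

For the reconstruction, Eq. (11) gives $Z_a$ and Eq. (8) gives $K$. We then know $k_{ab}r^b=Z_a+r\nabla_aK$ and, by Eq. (6), the trace $k$. These determine $k_{ab}$ when $f\ne0$.

For a perfect fluid with energy density $\rho$ and $\delta u_A=\alpha Y_A$, the matter variables are
$$\varepsilon=\delta\rho,\qquad j_a=(\rho+p)\alpha u_a,\qquad J_a=r^2\left[\rho\,r_a+(\rho+p)u_au^br_b\right].$$
Like the conserved density used in the QF of [3], $J_a$ contains metric factors, and $\delta J_a$ includes their variation. Equation (13) gives the field of a known matter history, as supplied by a simulation. It does not decouple the evolution of the matter from gravity.

### B. The Strong-Field Quadrupole and World-Tube Formulas

We introduce
$$\Pi_a=L(Z_a-8\pi rj_a)-2b\mu\,r_a$$
and the sources
$$S_a=8\pi\left(2\delta J_a-Lrj_a\right),\qquad S=8\pi\left[Lr\varepsilon-(Lj_a+4b\,\delta J_a)r^a\right],$$
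which vanish outside the matter. Equations (11) and (12) become
$$\nabla_a\mu+\Pi_a+2b\mu\,r_a=S_a,\qquad \nabla^a\Pi_a+\left[V+\nabla^a(2b\,r_a)\right]\mu=S .$$
For any function $\phi$, the current $C_a=\mu\nabla_a\phi+\phi\,\Pi_a$ therefore satisfies
$$\nabla^aC_a=\mu\,\mathcal L^\dagger\phi+S^a\nabla_a\phi+S\phi, \tag{14}$$
where
$$\mathcal L^\dagger\phi=\Box\phi-\nabla^a(2b\,r_a\phi)-V\phi .$$

Let $\Gamma$ be a timelike world-tube with proper time $\tau$, outward unit normal $\nu^a$, and exterior $\mathcal X$. We define
$$\mathcal E[\phi]=\int_\Gamma\nu^a\left(\mu\nabla_a\phi+\phi\,\Pi_a\right)d\tau+\int_{\mathcal X}\left(S^a\nabla_a\phi+S\phi\right)dA . \tag{15}$$
This split into a surface term and an exterior source term parallels the formula of Ffowcs Williams & Hawkings in acoustics [21].

Let $w(u)$ be a smooth window compactly supported in $(u_0,u_1)$, and put $a(u)=\frac12\int_u^{u_1}w\,du'$. A *weight* for $w$ is a solution of $\mathcal L^\dagger\phi=0$ on $u_0\le u\le u_1$ that vanishes near $u=u_1$ and satisfies $\phi\to a$ and $\partial_u\phi\to a'$ uniformly at $\mathcal J^+$. This definition involves only the spherical background.

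**Result 2.** *For every weight $\phi$,*
$$\int w(u)\,\mu_\infty(u)\,du=\mathcal E[\phi]-\int_{\mathcal X\cap\{u=u_0\}}C_v\,dv . \tag{16}$$
*If the background is globally hyperbolic and has a regular center, a weight regular at the center exists. If the perturbation is also regular there, Eq. (16) holds without a tube term, with the integrals extending to $r=0$.*

The last term is fixed by the precollapse model and vanishes if that model is spherical. Since $w$ is arbitrary, Eq. (16) determines the waveform.

To prove Eq. (16), we integrate Eq. (14) over the part of $\mathcal X$ with $u_0\le u\le u_1$. Using $\nabla^aC_a\,dA=-(\partial_uC_v+\partial_vC_u)\,du\,dv$, we find that the right-hand side of Eq. (16) equals
$$-\int_{\mathcal J^+}C_u\,du=\int\left(a\mu_\infty'-a'\mu_\infty\right)du=\int w\,\mu_\infty\,du .$$
The last step uses $a(u_1)=\mu_\infty(u_0)=0$. At a regular center, $\mu$ and $\phi$ are $O(r)$, while $\Pi_a$ and $\nabla_a\phi$ are bounded. The tube term thus vanishes as $\Gamma$ shrinks to $r=0$.

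It remains to construct the weight. In vacuum, $2b\,r_a=-2\nabla_a\ln\Lambda$, so $\mathcal L^\dagger\phi=0$ is Zerilli's equation for $\Lambda\phi$. In a far vacuum region $v\ge v_1$, we solve
$$\psi(u,v)=n\,a(u)-\frac14\int_u^{u_1}\!du'\int_v^\infty\!dv'\,U_Z\psi$$
by Picard iteration. Let $\zeta(v)$ rise smoothly from 0 to 1 on $[v_1,v_1+1]$. Then $F=\mathcal L^\dagger(\zeta\psi/\Lambda)$, cut off smoothly below $u=u_0$, has compact support.

Written for the four-dimensional scalar $\phi Y/r$, the operator $\mathcal L^\dagger$ is the scalar wave operator plus lower-order terms. These terms are smooth at the center because $m/r^3$, $r\,r^a$, and $\Box r/r$ are. Such an operator has an advanced Green's operator on a globally hyperbolic spacetime [22]. We subtract from $\zeta\psi/\Lambda$ the advanced solution with source $F$. That solution vanishes for $v>v_1+1$ and near $u=u_1$, so the difference is the required weight.

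The volume term in Eq. (15) cannot be dropped. Take an outgoing vacuum wave in $r\ge r_s$, continue it inward, and cut it off smoothly outside $\Gamma$. The result solves the linearized equations with a source confined to $r\le r_s$. It has zero world-tube data and nonzero strain. No method that uses only world-tube data, including vacuum CCE, can therefore be exact for general exterior matter.

## IV. Results

We first relate Result 2 to the standard QF. We then give an explicit and stable evaluation of the world-tube formula, and finally insert the parameters of [3].

### A. Comparison with the Quadrupole Approximation

For $\ell=2$, a perfect fluid, and no world-tube, Eq. (15) is
$$\mathcal E[\phi]=16\pi\int\left[\delta J^a(\nabla_a\phi-2b\,r_a\phi)+3r\phi\,\delta\rho-3j^a\nabla_a(r\phi)\right]dA . \tag{17}$$
This is the strong-field QF. Redshift, retardation, and backscattering by the collapsing star are all contained in $\phi$.

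In flat spacetime, with $x=r$, the weight is $\int w(u)\kappa_u\,du$, where
$$\kappa_u=\frac12P_\ell\!\left(\frac{t-u}{x}\right)=\partial_u^\ell\chi_u,\qquad \chi_u=\frac{\left[x^2-(t-u)^2\right]^\ell}{2^{\ell+1}\ell!\,x^\ell} \tag{18}$$
for $|t-u|<x$. Both functions vanish elsewhere. The second form of $\kappa_u$ is Rodrigues' formula.

For $\ell=2$ we have $\int\chi_u\,dt=r^3/15$. A slow Newtonian source has $\delta J_r=r^2\delta\rho$, and the terms with $\delta J_t$ and $j_a$ are of higher order in the velocity. Equations (10) and (17) then give
$$\frac{\mu_\infty}{\sqrt{24}}\simeq\frac{8\pi\sqrt6}{15}\,\frac{d^2}{du^2}\int\delta\rho\,r^4dr .$$
This is the standard QF with its correct coefficient [8].

For oscillations of a static star, the weight reduces to the solution of one ordinary differential equation. Write the two-metric as $N^2(-dt^2+dx^2)$, and let the perturbation be outgoing and proportional to $e^{-i\omega t}$, with real $\omega\neq0$. Take the regular solution $\phi=\phi_\omega(x)e^{i\omega t}$ with real $\phi_\omega\to Ae^{-i\omega x}+\bar Ae^{i\omega x}$. Integrating Eq. (14) in $x$ gives
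$$\mu_\infty(u)=\frac{i\,e^{-i\omega u}}{2\omega A}\int\left(S^a\nabla_a\phi+S\phi\right)N^2dx .$$

### B. Computing the Strain without Drift

Let $\mathcal X$ lie in $r\ge R\ge8M$. We assume that the background in $\mathcal X$ obeys the dominant energy condition, has $f>0$, and is reached by radial null rays from the vacuum region in both time directions. Nothing is assumed inside $\Gamma$.

In the vacuum region we use $u=t-x$ and $v=t+x$, with
$$x=r+2M\ln\frac{r-2M}{R-2M}.$$
We continue $u$ and $v$ into the envelope along null rays. The two-metric is then $-N^2du\,dv$, with $r_u<0<r_v$. We assume that $X=\sup_\Gamma x$ is finite, and define
$$s=\ln\frac{r_s-2M}{R-2M},\qquad q=1+\frac{2sM}{R},$$
$$\eta=q^3\left[4L\left(s+\tfrac12\right)+\frac{12(\ell+5)}{n}\right]\frac MR . \tag{19}$$
We enlarge $r_s$ if necessary so that $s\ge1$.

The data $d$ entering Eq. (15) are $\mu$ and $\nu^a\Pi_a$ on $\Gamma$, and $S_a$ and $S$ in the envelope. We measure them on $u\le u_1$ by
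$$\|d\|=(\ell+1)\sup_\Gamma|\mu|+X\sup_\Gamma|\nu^a\Pi_a|+\int_R^\infty\!dx\left[(\ell+1)\sup_t\left(|S_t|+|S_x|\right)+x\sup_t|S|\right].$$

**Result 3.** *If $\eta<1$, the series (25) below defines a causal linear map $\mathcal R$ from data to waveforms with these properties:*

1. *On the data of a solution, $\mathcal Rd=\mu_\infty$.*
2. *For arbitrary data, $\sup_u|\mathcal Rd|\le\|d\|/(1-\eta)$.*
3. *Keeping only the first $i$ terms causes an error of at most $\eta^i\|d\|/(1-\eta)$.*

*The constants do not depend on the duration of the signal or on the motion of the envelope within $r_s$.*

By linearity, an error $\Delta d$ in the data changes $\mu_\infty$ by at most $\|\Delta d\|/(1-\eta)$, whatever its spectrum. By contrast, a constant error in $\Psi_4$ produces a quadratically growing error in the NP strain. We prove Result 3 in three steps.

#### 1. Geometry of the envelope

We use the monotonicity of the mass, a standard tool in spherical collapse [23]. With $f=4|r_u|r_v/N^2$, Eqs. (2) and (3) give
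$$m_v=2\pi r^2\left(\frac{fT_{vv}}{r_v}-Tr_v\right),\qquad \partial_v\ln\frac{|r_u|}{f}=\frac{4\pi rT_{vv}}{r_v}. \tag{20}$$
The same equations hold with $u$ and $v$ exchanged. The energy condition implies $T_{uu},T_{vv}\ge0$ and $T\le0$. Hence $m_u\le0\le m_v$, $m\le M$, and
$$0\le\partial_v\ln\frac{|r_u|}f\le\frac{2m_v}{r-2m}.$$

We integrate this outward to the vacuum region, where $|r_u|/f=1/2$. Because $r$ increases along the ray, the integral is at most $\ln[(r-2m)/(r-2M)]$, evaluated at the starting point. Together with the same argument along ingoing rays, this gives
$$1-\frac{2M}r\le2|r_u|,\;2r_v\le f,\qquad N^2\le1 . \tag{21}$$

Along outgoing rays, $dx/dr=1/(2r_v)$. Integrating inward from $r_s$ gives
$$r\le x\le r+2M\hat s(r)\le qr,\qquad \hat s(r)=\ln\frac{\max(r,r_s)-2M}{R-2M}.$$
For the last inequality, note that $s\ge1$ and $R\ge8M$ imply $r_s-2M\ge2R$. It follows that $\hat s(r)\le s+\max(0,r-r_s)/R\le sr/R$.

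Let $U=N^2V$. Since $f\le n/\Lambda\le1$, Eq. (21) implies $(1-2M/r)^2\le r^2U/L\le1$. Thus $U-L/x^2$ lies between $-4LM/(rx^2)$ and $L(x^2-r^2)/(r^2x^2)$, so that
$$\left|U-\frac L{x^2}\right|\le\frac{4LMq^2\,\hat s(x)}{x^3}. \tag{22}$$

#### 2. The integral equation

For $P=(t_P,x_P)$ in $\mathcal X$, the retarded Green's function of $\partial_t^2-\partial_x^2+L/x^2$ is the multipole component of the flat-space one,
$$G_P=\frac12P_\ell(z),\qquad z=\frac{x_P^2+x^2-(t_P-t)^2}{2x_Px}.$$
This holds for $|x_P-x|<t_P-t<x_P+x$, and $G_P=0$ elsewhere. The support lies in the wedge $u\le u_P\le v$.

On the support, $\partial_xz/\partial_tz$ is the cosine of an angle in the triangle with sides $x$, $x_P$, and $t_P-t$. Hence $|\partial_xz|\le\partial_tz$. Along any timelike curve, $z$ is therefore monotonic, and its normal derivative is no larger in modulus than its tangential derivative. Including the two jumps at $z=\pm1$, the total variation of $G_P$ along such a curve is at most $\ell+1$. It follows that
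$$\int|G_P|\,dt\le x,\qquad \int|\partial_xG_P|\,dt\le\int|\partial_tG_P|\,dt\le\ell+1, \tag{23}$$
$$\int_\Gamma|G_P|\,d\tau\le X,\qquad \int_\Gamma|\nu^a\nabla_aG_P|\,d\tau\le\ell+1,$$
where derivatives are understood as measures. In particular, $|\mathcal E[G_P]|\le\|d\|$.

We now integrate Eq. (14) over $\mathcal X$ with $\phi=G_P$. The boundary term at $u\to-\infty$ vanishes, because there $v$ is bounded on the support and the static field decays. We obtain
$$\mu(P)+(\mathcal K\mu)(P)=\mathcal E[G_P], \tag{24}$$
$$(\mathcal K\mu)(P)=\int_{\mathcal X}\mu\left(U-\frac L{x^2}\right)G_P\,dt\,dx+\int_{\mathcal X}\mu\,\nabla^a(2b\,r_aG_P)\,dA .$$

#### 3. Convergence

We show that $\|\mathcal K\|\le\eta$ in the supremum norm. Regarding $b$ as a function of $r$ and $m$, we have
$$\nabla^a(b\,r_a)=\underbrace{f\,\partial_rb+\frac{2mb}{r^2}}_{B_1}+\underbrace{(\partial_mb)\,r^a\nabla_am+4\pi brT}_{B_2}.$$
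The kernel of $\mathcal K$ thus has four parts.

(i) *The potential term.* We have
$$\int_R^\infty\frac{\hat s\,dx}{x^2}\le\frac sR+\frac1{r_s-2M}\le\frac{s+1/2}R .$$
By Eqs. (22) and (23), this term contributes at most $4Lq^2(s+\frac12)M/R$.

(ii) *The term $2b\,r^a\nabla_aG_P$.* Equation (21) gives
$$N^2|r^a\nabla_aG_P|\le|\partial_uG_P|+|\partial_vG_P|=|\partial_tG_P| .$$
Since $b\le6Mq^2/(nx^2)$, the contribution is at most $12(\ell+1)q^2M/(nR)$.

(iii) *The term $2B_1G_P$.* From $\partial_rb=-(b/r)(1+n/\Lambda)$ we get $|B_1|\le2b/r\le12Mq^3/(nx^3)$. The contribution is at most $24q^3M/(nR)$.

(iv) *The term $2B_2G_P$.* Here $0\le\partial_mb=6n/(r\Lambda)^2\le6/(nr^2)$. Equation (20) and its counterpart in $u$ give $r^a\nabla_am\ge2\pi r^2f|T|$. Since $2m/r\le f$, each term in $B_2$ is bounded in modulus by $6r^a\nabla_am/(nr^2)$. The two terms have opposite signs, so Eq. (21) yields
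$$|2B_2G_P|\,dA\le\frac{3}{nr^2}\left(m_v+|m_u|\right)du\,dv .$$

The mass changes by at most $M$ along each null ray. On the part of an outgoing ray inside the wedge, $r\ge\max[R,(u_P-u)/2q]$. Therefore
$$\iint\frac{m_v}{r^2}\,dv\,du\le M\int_0^\infty\frac{dy}{\max(R,y/2q)^2}=\frac{4qM}R .$$
The $m_u$ term obeys the same bound, with $v-u_P$ in place of $u_P-u$. The contribution is at most $24qM/(nR)$.

The four contributions sum to at most $\eta$. With $\mu^{(0)}(P)=\mathcal E[G_P]$, we can therefore define
$$(\mathcal Rd)(u)=\lim_{v\to\infty}\sum_{i=0}^\infty\left[(-\mathcal K)^i\mu^{(0)}\right](u,v). \tag{25}$$
The series converges uniformly, and its $i$th term is bounded by $\eta^i\|d\|$. Each term has a limit at $\mathcal J^+$. Indeed, on bounded ranges of $x$, $G_P$ tends smoothly to $\kappa_u$ within the same wedge, while the estimates above make the contribution of large $x$ uniformly small.

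This proves properties 2 and 3. A true solution is bounded on $u\le u_1$ and satisfies Eq. (24), whose bounded solution is unique for $\eta<1$. This proves property 1.

### C. Dependence on the World-Tube Radius

By Eq. (18), the leading term of the series for $\ell=2$ is
$$\mu^{(0)}_\infty(u)=\frac{d^2}{du^2}\,\mathcal E[\chi_u],\qquad \chi_u=\frac{\left[x^2-(t-u)^2\right]^2}{16x^2}\quad\text{for }|t-u|<x .$$
As in the QF, the strain is obtained by differentiating a moment. Here the moment consists of an average of the tube data over one light-crossing time and an integral over the envelope.

For $\ell=2$, Eq. (19) reads $\eta=q^3(24s+33)M/R$. We take $M=1.46\,M_\odot$ from [3] and treat the radii quoted there as areal radii. We set $r_s=3840\,M_\odot$, the outer boundary radius of those simulations. Their outermost world-tube, $R=1000\,M_\odot\approx1480$ km, then has $\eta<0.1$. Convergence is still guaranteed at $R=200\,M_\odot\approx300$ km, where $\eta<0.87$. The tube therefore need not lie in the wave zone.

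These bounds are relative to $\|d\|$, which includes near-zone fields that may exceed the signal. The number of terms should be chosen accordingly, using property 3.

## V. Summary and Conclusions

We have derived the even-parity waveform of a collapsing star without assuming weak gravity, slow motion, or vacuum at the extraction surface. The master equation (13) holds on any spherical background with nonnegative mass. It leads to the gauge-invariant quadrupole formula (17), whose weight is obtained from one $1+1$ wave equation.

The same identity removes, within linear perturbation theory, the two limitations identified by Reisswig et al. [3]. The matter outside the world-tube is accounted for by an explicit integral. The map from data to strain is bounded uniformly in time, so no part of the low-frequency spectrum has to be discarded.

Three restrictions remain. (i) Unlike CCE, the method is linear in the nonspherical metric. For the world-tube formula this concerns only the exterior of the tube, but for Eq. (17) it concerns the whole star. Rotational stresses can be included in the general formula through $\delta p$ and $\sigma$, but we have not bounded second-order metric terms such as those from frame dragging. (ii) We have assumed smooth fields and spatially bounded matter. This excludes shocks in the region of integration and neutrinos that reach $\mathcal J^+$. (iii) We have performed no simulations. How much of the 5–11% difference in [3] belongs to the QF, and how much to the filtered vacuum benchmark, remains to be measured by applying Eq. (25) to such models.

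## References

[1] M. Shibata and Y. Sekiguchi, Phys. Rev. D **68**, 104020 (2003).

[2] L. Baiotti et al., Phys. Rev. D **79**, 024002 (2009), arXiv:0808.4002.

[3] C. Reisswig, C. D. Ott, U. Sperhake, and E. Schnetter, Phys. Rev. D **83**, 064008 (2011), arXiv:1012.0595.

[4] C. Reisswig and D. Pollney, Class. Quantum Grav. **28**, 195015 (2011).

[5] B. Müller, arXiv:2603.24243.

[6] L. Blanchet, T. Damour, and G. Schäfer, Mon. Not. R. Astron. Soc. **242**, 289 (1990).

[7] B. Müller, H.-T. Janka, and A. Marek, Astrophys. J. **766**, 43 (2013).

[8] K. S. Thorne, Rev. Mod. Phys. **52**, 299 (1980).

[9] A. M. Abrahams and C. R. Evans, Phys. Rev. D **37**, 318 (1988); **42**, 2585 (1990).

[10] A. G. Benedict, S. E. Field, and S. R. Lau, arXiv:1210.1565.

[11] J. Fontbuté, S. Bernuzzi, et al., arXiv:2508.03799, and the companion paper arXiv:2508.05743.

[12] N. T. Bishop, P. J. van der Walt, and M. Naidoo, arXiv:1912.08289.

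[13] U. H. Gerlach and U. K. Sengupta, Phys. Rev. D **19**, 2268 (1979); **22**, 1300 (1980).

[14] C. Gundlach and J. M. Martín-García, Phys. Rev. D **61**, 084024 (2000).

[15] E. Chaverra, N. Ortiz, and O. Sarbach, arXiv:1209.3731.

[16] D. Brizuela, arXiv:1505.05278.

[17] D. Pereñiguez, arXiv:2605.04147.

[18] H. Kodama, Prog. Theor. Phys. **63**, 1217 (1980).

[19] O. Sarbach and M. Tiglio, Phys. Rev. D **64**, 084016 (2001).

[20] K. Martel and E. Poisson, Phys. Rev. D **71**, 104003 (2005), arXiv:gr-qc/0502028.

[21] J. E. Ffowcs Williams and D. L. Hawkings, Phil. Trans. R. Soc. A **264**, 321 (1969).

[22] C. Bär, N. Ginoux, and F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization* (European Mathematical Society, 2007).

[23] D. Christodoulou, Commun. Pure Appl. Math. **44**, 339 (1991).
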